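# A short proof of the injectivity criterion for supergroups with distinguished parabolics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zubkov stated a criterion for the injectivity of a module over an algebraic supergroup, in terms of two opposite parabolic subgroups and the Duflo–Serganova functor. We give a short proof of the criterion, in corrected form, that works in every characteristic other than 2. It consists of two dimension shifts and a comparison of degrees. The correction is unavoidable: the printed statement omits a grading hypothesis, and its finiteness condition in positive characteristic is too weak even for $GL(3|1)$.

## 1. Introduction

Let $k$ be a field of characteristic $\ne2$. Let $G$ be an affine algebraic supergroup over $k$, with even subgroup $G_{ev}$ and Lie superalgebra $\mathfrak g$. Assume throughout that
$$\mathfrak g_{\bar1}=\mathfrak g_-\oplus\mathfrak g_+,$$
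where $\mathfrak g_\pm$ are abelian and $G_{ev}$-stable. They define purely odd subgroups $U_\pm$ and parabolic subgroups $P_\pm=G_{ev}\ltimes U_\pm$. In positive characteristic, $G_r$ denotes the $r$-th Frobenius kernel.

"Module" means rational supermodule, of any dimension. Morphisms are even unless stated otherwise. For odd $x\in\mathfrak g\otimes\bar k$ with $[x,x]=0$, put $M_x=\ker x/\operatorname{im}x$, computed on $M\otimes\bar k$. We write $X_M=0$ if $M_x=0$ for all such $x\neq0$. A module $M$ is *weakly restricted* if $\dim\operatorname{Hom}_G(V,M)<\infty$ for every finite-dimensional $V$.

### Previous results

For finite-dimensional modules over $\mathbb C$, the criterion "$M$ is projective if and only if $X_M=0$" goes back to Duflo and Serganova [DS]. For type I superalgebras it was proved by Boe, Kujawa and Nakano [BKN1], using support varieties and tilting modules, and by Gorelik, Hoyt, Serganova and Sherman [GHSS, Theorem 10.4]. For the Kac–Moody case see [SV, Theorem 27].

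Zubkov [Z, Theorem 8.10] states the following for connected $G$.

> **(Z$_p$)** If $\operatorname{char}k>0$, a weakly restricted module $M$ is injective if and only if
> 1. for every $r\ge1$, $M|_{G_r}$ is a direct sum of finite-dimensional modules, and
> 2. $M|_{P_+}$ and $M|_{P_-}$ are injective.
>
> **(Z$_0$)** If $\operatorname{char}k=0$ and $G_{ev}$ is linearly reductive, a module is injective if and only if it is a direct sum of finite-dimensional submodules $M_i$ with $X_{M_i}=0$.

The argument given for (Z$_p$) passes to Frobenius kernels, describes the injective modules of split supergroups, and identifies $M\otimes M^*$ with a coinduced module. For (Z$_0$) it quotes [GHSS].

### What is new

**These statements are false as printed** (Theorem C), so they cannot be proved literally. We prove them with two corrections.

The first correction makes an implicit hypothesis explicit:

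> $(\ast)$ There is a central cocharacter $\lambda:\mathbb G_m\to G_{ev}$ whose weights are positive on $\mathfrak g_+$ and negative on $\mathfrak g_-$.

This is automatic in the setting announced in the abstract and introduction of [Z]: quasi-reductive supergroups with opposite distinguished parabolics, in the sense of Shibata [S1, S2]. There $G_{ev}$ is split connected reductive, and $\mathfrak g_\pm$ are the sums of the positive and the negative odd root spaces for a real linear form on the root lattice. Approximate this form by a rational one and scale it to a cocharacter with the same signs on the roots. The sum of its Weyl group conjugates is central. It satisfies $(\ast)$ because the weights of $\mathfrak g_+$ and of $\mathfrak g_-$ form Weyl-invariant sets. In particular, $(\ast)$ holds for all the examples of [Z]: $GL(m|n)$, $SL(m|n)$ with $m\ne n$, and $P(n)$.

The second correction concerns finiteness in (Z$_p$). The cocharacter $\lambda$ gives every module a $\mathbb Z$-grading. Call a module *bounded below* if the set of its degrees is bounded below.

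**Theorem A.** *Assume $(\ast)$, and let $M$ be any $G$-module.*

*(a) $M$ is injective if and only if it is a direct sum of bounded below submodules and both $M|_{P_+}$ and $M|_{P_-}$ are injective.*

*(b) If $G_{ev}$ is linearly reductive, $M$ is injective if and only if it is a direct sum of finite-dimensional submodules $M_i$ with $X_{M_i}=0$.*

Part (b) gives all of (Z$_0$) under $(\ast)$. Part (a) replaces (Z$_p$). It needs neither connectedness, reductivity nor weak restrictedness. The proof uses no Frobenius kernels, highest weight theory or support varieties, and it quotes no earlier projectivity criterion.

The same argument shows what is true under the finiteness conditions of [Z]. In the quasi-reductive setting above, let $\Delta^\pm$ be the sets of positive and negative roots. Write $\mu\le\nu$ if $\nu-\mu$ is a sum of elements of $\Delta^+\cup(-\Delta^-)$. This is the order of [Z] whenever $\Delta^-=-\Delta^+$; for $P(n)$, [Z] uses $\Delta^+$ alone.

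For a finite set $F$ of highest weights, let $O_F(M)$ be the largest submodule in which every composition factor has highest weight $\le$ some element of $F$. Following [Z], call $M$ *restricted* if every $O_F(M)$ is finite-dimensional.

**Theorem B.** *Assume $(\ast)$, and let $M|_{P_+}$ and $M|_{P_-}$ be injective.*

*(a) In the quasi-reductive setting, if $M$ is restricted then $M$ is injective. Thus (Z$_p$) holds there with "restricted" in place of "weakly restricted", and condition 1 is then redundant.*

*(b) If $\operatorname{char}k>0$, condition 1 of (Z$_p$) holds if and only if $M|_{G_r}$ is injective for every $r$.*

Neither correction can be dropped.

**Theorem C.** *(a) Both (Z$_0$) and (Z$_p$) fail for $SL(1|1)$, which does not satisfy $(\ast)$.*

*(b) In every odd characteristic, (Z$_p$) fails for $GL(3|1)$, which does satisfy $(\ast)$.*

The computations of symmetry supergroups in [Z] are independent of the criterion and are not discussed here.

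## 2. Standard facts

We use three facts. The first collects formal properties of comodules; see [Gr] and [J, I.3–I.4], whose proofs carry over to superspaces. Write $H^i(N)=\operatorname{Ext}^i_G(k,N)$.

**(F1)** A module $M$ is injective if and only if $\operatorname{Hom}_G(-,M)$ is exact on finite-dimensional modules, if and only if $H^1(V\otimes M)=0$ for all finite-dimensional $V$. Injectivity is preserved by direct sums, direct summands, induction, and tensoring with finite-dimensional modules. Every injective module is a direct sum of injective hulls of simple modules, and each such hull is a summand of $k[G]$ or $\Pi k[G]$. For a closed subgroup $P$, the tensor identity gives
$$\operatorname{ind}_P^G(M|_P)\cong(\operatorname{ind}_P^Gk)\otimes M .$$

**(F2)** [Ga, MS] For any ordered basis $v_1,\dots,v_d$ of $\mathfrak g_{\bar1}$, the map
$$G_{ev}\times\mathbb A^{0|d}\to G,\qquad (g,a)\mapsto g(1+a_1v_1)\cdots(1+a_dv_d),$$
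is an isomorphism of superschemes.

Since $G_{ev}$ normalizes $U_\pm$, it follows that multiplication $U_\mp\times P_\pm\to G$ is an isomorphism. Hence, as $G_{ev}$-modules,
$$\operatorname{ind}_{P_\pm}^Gk\cong\Lambda(\mathfrak g_\mp^*),\qquad \operatorname{ind}_{G_{ev}}^GN\cong\Lambda(\mathfrak g_{\bar1}^*)\otimes N. \tag{1}$$

**(F3)** [Z2, Theorems 5.2 and 6.2] Restriction to a closed normal subgroup preserves injectivity.

Fact (F3) is not needed for Theorem A.

## 3. Proof of Theorem A

### 3.1. Two dimension shifts

Dimension shifting with induced modules is a standard device; compare [BKN2, §4]. Here one parabolic raises the cohomological degree and the other lowers it again, while both raise the $\lambda$-degree.

**Lemma 1.** *Let $G$ be any affine algebraic supergroup with a cocharacter, used to grade its modules. Let*
$$0\to k\to A\to Q\to0,\qquad 0\to K\to B\to k\to0 \tag{2}$$
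*be exact sequences of finite-dimensional modules, with $Q$ and $K$ concentrated in positive degrees. Suppose that $A\otimes M$ and $B\otimes M$ are injective. For finite-dimensional $V$, put $V_n=V\otimes(K\otimes Q)^{\otimes n}\otimes Q$.*

*Then for every $n\ge0$ there is a surjection*
$$\varphi_n:H^0(V_n\otimes M)\to H^1(V\otimes M)$$
*that commutes with the endomorphisms of $M$. If $M$ is bounded below, then $M$ is injective.*

*Proof.* Tensoring (2) with $M$ and with any finite-dimensional module makes the middle terms injective. So for every finite-dimensional $W$, the connecting maps give
$$H^1(W\otimes M)\cong H^2(W\otimes K\otimes M)\cong H^1(W\otimes K\otimes Q\otimes M)$$
and a surjection
$$H^0(W\otimes Q\otimes M)\to H^1(W\otimes M).$$
Apply the first line $n$ times and the second once to obtain $\varphi_n$. Connecting maps are natural, so $\varphi_n$ commutes with endomorphisms of $M$.

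If $M$ is bounded below, then $V_n\otimes M$ lies in positive degrees for large $n$. Invariant vectors have degree $0$, so $H^0(V_n\otimes M)=0$. Thus $H^1(V\otimes M)=0$ for all $V$, and $M$ is injective. ∎

### 3.2. Sufficiency in (a)

Put $A_\pm=\operatorname{ind}_{P_\pm}^Gk$. Each contains the constants $k$ as a submodule. By (1), $A_+/k$ lies in positive degrees and $A_-/k$ lies in negative degrees. So we obtain sequences (2) by taking
$$A=A_+,\qquad Q=A_+/k,\qquad B=A_-^*,\qquad K=(A_-/k)^*. \tag{3}$$

Suppose that $M|_{P_\pm}$ are injective. Then $A_\pm\otimes M\cong\operatorname{ind}_{P_\pm}^GM$ are injective. Coevaluation followed by evaluation exhibits $B$ as a summand of $B\otimes A_-\otimes B$, so $B\otimes M$ is injective too.

By Lemma 1, every bounded below direct summand of $M$ is injective. If $M$ is a direct sum of such summands, it is injective. ∎

### 3.3. Sufficiency in (b)

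The next lemma is due to Aramova, Avramov and Herzog [AAH]. We include a proof; a similar eigenvector argument appears in [Z, Proposition 8.5].

**Lemma 2.** *Let $E$ be a finite-dimensional odd space and $M$ a finite-dimensional $\Lambda(E)$-module. If $M_x=0$ for all nonzero $x\in E\otimes\bar k$, then $M$ is free.*

*Proof.* Let $z_1,\dots,z_d$ be a basis of $E$, and put $\omega=z_1\cdots z_d$. Choose homogeneous $m_1,\dots,m_t$ such that the $\omega m_i$ form a basis of $\omega M$. The map $\Lambda(E)^t\to M$ defined by the $m_i$ is injective on the socle, hence injective. It therefore suffices to prove
$$\dim M=2^d\dim\omega M.$$
We may assume $k=\bar k$. We use induction on $d$, the case $d=0$ being trivial.

Put $z=z_1$ and $N=zM=\ker z$, so that $\dim M=2\dim N$. By induction, it suffices to show that $N_y=0$ for every nonzero $y\in\langle z_2,\dots,z_d\rangle$.

The sequence $0\to N\to M\xrightarrow{z}N\to0$ has connecting map
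$$N_y\to N_y,\qquad [zm]\mapsto[ym].$$
If $N_y\neq0$, this map has an eigenvector $[zm]\ne0$. Then $ym=czm+yn$ for some $c\in k$ and $n\in N$. Hence $(y-cz)(m-n)=0$, and the hypothesis gives $m-n=(y-cz)m'$ for some $m'$. Applying $z$, we get $zm=-yzm'\in yN$, a contradiction. ∎

Let $G_{ev}$ be linearly reductive, and let $M$ be finite-dimensional with $X_M=0$. By Lemma 2, $M$ is free over the self-injective algebra $\Lambda(\mathfrak g_\pm)$, so $M|_{U_\pm}$ is injective. Therefore
$$\operatorname{Hom}_{P_\pm}(-,M)=\operatorname{Hom}_{U_\pm}(-,M)^{G_{ev}}$$
is exact on finite-dimensional modules, and $M|_{P_\pm}$ is injective. By §3.2, $M$ is injective. So is any direct sum of such modules. ∎

### 3.4. Necessity in (a) and (b)

By (F1), we may assume that $M$ is the injective hull of a simple module $L$. It is then a summand of $k[G]$, up to parity.

Since $G\cong U_\mp\times P_\pm$, the $P_\pm$-module $k[G]$ is a sum of copies of $k[P_\pm]$ and $\Pi k[P_\pm]$. Hence $M|_{P_\pm}$ is injective.

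Let $x\neq0$ be odd with $[x,x]=0$. Apply (F2) over $\bar k$ with $v_d=x$. Right multiplication by $1+ax$ translates the coordinate $a_d$, so $x$ acts on $\bar k[G]$ as $\pm\partial/\partial a_d$. The kernel of this operator equals its image. Hence $X_M=0$.

Finally, let $N$ be the injective hull of the finite-dimensional module $L|_{G_{ev}}$. Since $\lambda$ is central, each graded piece of $N$ is a $G_{ev}$-submodule. Each nonzero piece meets $L$, so $N$ has only finitely many degrees. By Frobenius reciprocity, $L$ embeds in the injective module $\operatorname{ind}_{G_{ev}}^GN$, and hence so does $M$. By (1), $M$ has only finitely many degrees. If $G_{ev}$ is linearly reductive, then $N=L$, and $M$ is finite-dimensional.

This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Use the modules (3). By §3.2, $A\otimes M$ and $B\otimes M$ are injective.

**(a)** Fix a finite-dimensional $V$, and let $F$ be the set of highest weights of the composition factors of $V^*$. All weights of $K$ and $Q$ are $\ge0$. So every weight of $V_n^*$ is $\le$ an element of $F$, and
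$$H^0(V_n\otimes M)=\operatorname{Hom}_G(V_n^*,M)=\operatorname{Hom}_G(V_n^*,O_F(M)).$$
The module $O_F(M)$ is finite-dimensional, and all degrees of $V_n^*$ tend to $-\infty$. The last group therefore vanishes for large $n$. By Lemma 1, $H^1(V\otimes M)=0$, so $M$ is injective.

For the "only if" half of (Z$_p$), note that an injective module satisfies condition 2 by §3.4. It satisfies condition 1 by (F3) and (F1), because $k[G_r]$ is finite-dimensional.

**(b)** As just noted, an injective $G_r$-module is a direct sum of finite-dimensional modules. Conversely, suppose that $M|_{G_r}$ is such a sum. Form $\Gamma=G_r\rtimes\mathbb G_m$ using $\lambda$, and compute cohomology over $\Gamma$.

By (F3), $A\otimes M$ and $B\otimes M$ are injective over $G_r$. They are injective over $\Gamma$ because taking $\mathbb G_m$-invariants is exact. So Lemma 1 applies to $\Gamma$.

A class $\xi\in H^1(V\otimes M)$ comes from $H^1(V\otimes N)$ for some finite-dimensional $\Gamma$-submodule $N\subset M$. Let $\pi$ be a $G_r$-projection of $M$ onto a finite-dimensional summand containing $N$. Put
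$$\pi_0=\sum_i\mathrm{pr}_i\circ\pi\circ\mathrm{pr}_i,$$
where $\mathrm{pr}_i$ is the projection onto degree $i$. The algebra $k[G_r]^*$ is spanned by homogeneous elements, so $\pi_0$ is a $\Gamma$-endomorphism. It is the identity on $N$ and has finite-dimensional image.

Choose $n$ so large that $H^0(V_n\otimes\pi_0M)=0$, and write $\xi=\varphi_n(\eta)$. Then
$$\xi=\pi_0\xi=\varphi_n(\pi_0\eta)=0 .$$
So $M$ is injective over $\Gamma$, and hence over $G_r$ by (F3). ∎

## 5. Proof of Theorem C

This section is not used in the proofs above.

### 5.1. The supergroup $SL(1|1)$

Here $G_{ev}=\mathbb G_m$ is central, $\mathfrak g_+=ke$, $\mathfrak g_-=kf$, and $[e,f]\ne0$. The square-zero odd elements are the multiples of $e$ and the multiples of $f$.

The exterior algebra $\Lambda(e,f)$ is an indecomposable $G$-module on which $G_{ev}$ acts trivially. Its proper nonzero submodule $M=\langle e-f,\ ef\rangle$ is therefore not injective.

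However, $e(e-f)=f(e-f)=-ef$. So $M$ is free over both $\Lambda(e)$ and $\Lambda(f)$. Hence $X_M=0$ and $M|_{P_\pm}$ are injective. Being finite-dimensional, $M$ is weakly restricted and satisfies condition 1. This proves (a).

### 5.2. The supergroup $GL(3|1)$

Modules that are injective over all Frobenius kernels but not over the group were studied by Friedlander [F] and by Hardesty, Nakano and Sobaje [HNS]. We borrow from [HNS] the idea of using a finite subgroup of order divisible by $p=\operatorname{char}k$.

The algebra $k[G]$ is generated by the matrix entries $t_{ij}$, $1\le i,j\le4$, and the inverses of
$$d_+=\det(t_{ij})_{i,j\le3},\qquad d_-=t_{44}.$$
It is a right comodule via $t_{ij}\mapsto\sum_l t_{il}\otimes t_{lj}$. The subgroup $P_+$ is defined by $t_{4j}=0$ for $j\le3$, and $P_-$ by $t_{i4}=0$ for $i\le 3$.

Row operations commute with the coaction. We use three of them.

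* Give $t_{1j},t_{2j}$ weight $0$ and $t_{3j},t_{4j}$ weight $1$. The weight-zero part $I$ of $k[G]$ is a subalgebra and a $G$-module summand. In particular, $I$ is injective.
* Let $\sigma$ be the automorphism $t_{1j}\mapsto t_{1j}+t_{2j}$ that fixes the other rows. Then $\sigma^p=1$.
* Let $\delta$ be the odd derivation with $\delta t_{3j}=t_{4j}$, $\delta t_{4j}=t_{3j}$ and $\delta t_{1j}=\delta t_{2j}=0$.

The operators $\sigma$ and $\delta$ commute and preserve weights. The derivation $\delta^2$ is multiplication by the weight, so it vanishes on $I$.

Put $s=\sigma-1$ and $\tau=1+\sigma+\dots+\sigma^{p-1}$, so that $s\tau=\tau s=0$. On the injective module $J=I\oplus\Pi I$, define the odd comodule endomorphism
$$D=\begin{pmatrix}\delta&s\\ \tau&-\delta\end{pmatrix}.$$
Then $D^2=0$. Our module is
$$M=\ker D .$$
It is weakly restricted, because it embeds in $k[G]\oplus\Pi k[G]$.

Suppose that an odd operator $h$ on $J$ commutes with the coaction of a subgroup and satisfies $Dh+hD=1$. Then $\operatorname{im}D=M$, and $Dh$ is a projection of $J$ onto $M$ that is equivariant for this subgroup. We construct such an $h$ for $P_\pm$ and for each $G_r$.

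**Step 1: $M$ satisfies condition 2.** The even unit $d_\pm$ has weight $1$, is fixed by $\sigma$, and transforms by a character under $P_\pm$. Hence $\theta=d_\pm^{-1}\delta(d_\pm)$ is an odd element of $I$ fixed by both $\sigma$ and $P_\pm$. Since odd elements square to zero,
$$\delta(\theta)=d_\pm^{-1}\delta^2(d_\pm)-d_\pm^{-2}\,\delta(d_\pm)^2=1 .$$
Regard $\theta$ as a left multiplication operator. Then $\delta\theta+\theta\delta=1$, and $h=\operatorname{diag}(\theta,-\theta)$ satisfies $Dh+hD=1$. So $M|_{P_\pm}$ is a summand of $J|_{P_\pm}$, which is injective by §3.4.

**Step 2: $M$ satisfies condition 1.** Let $R$ be the even part of $I$. We first find $f\in R$ with $\tau(f)=1$.

The set $\tau(R)$ is an ideal of $R^\sigma$. It contains $\tau(t_{1j}^{p-1})=-t_{2j}^{p-1}$ for $j\le3$. Expanding $d_+$ along its second row gives $1=\sum_{j\le3}t_{2j}u_j$ with $u_j\in R$. The polynomial
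$$\prod_{i=0}^{p-1}\sum_{j\le3}T_j\,\sigma^i(u_j)$$
has coefficients in $R^\sigma$, has no constant term, and takes the value $1$ at $T_j=t_{2j}$. So $t_{21},t_{22},t_{23}$ generate the unit ideal of $R^\sigma$, and so do their $(p-1)$-st powers. Hence $1\in\tau(R)$, as required.

Fix $r\geq1$ and replace $f$ by $f^{p^r}$. We still have $\tau(f)=1$. In addition, $f$ is now $G_r$-invariant and $\delta(f)=0$. Regard $f$ as a multiplication operator, so that $\sum_{i=0}^{p-1}\sigma^if\sigma^{-i}=1$. Put
$$a=\sum_{i=1}^{p-1}(1+\sigma+\dots+\sigma^{i-1})f\sigma^{-i},\qquad b=f\sigma .$$
These operators commute with $\delta$ and with $G_r$. Telescoping gives
$$sa=1-b\tau,\qquad as=1-\tau b .$$
Therefore $h=\begin{pmatrix}0&b\\a&0\end{pmatrix}$ satisfies $Dh+hD=1$. By (F3), $M|_{G_r}$ is injective. It is thus a direct sum of finite-dimensional modules.

**Step 3: $M$ is not injective.** By Step 1, the sequence
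$$0\to M\to J\xrightarrow{D}\Pi M\to0$$
is exact. The $G$-invariant vectors of $J$ are the pairs of constants. They are all killed by $D$, because $\delta(1)=s(1)=\tau(1)=0$. In particular, $(1,0)$ is an invariant vector of $M$ that is not the image of an invariant vector of $J$. So the sequence does not split, and $M$ is not injective. This proves (b). ∎

## References

[AAH] A. Aramova, L. Avramov, J. Herzog, *Resolutions of monomial ideals and cohomology over exterior algebras*, Trans. Amer. Math. Soc. 352 (2000).

[BKN1] B. Boe, J. Kujawa, D. Nakano, *Complexity and module varieties for classical Lie superalgebras*, arXiv:0905.2403.

[BKN2] B. Boe, J. Kujawa, D. Nakano, *Tensor triangular geometry for quantum groups*, arXiv:1702.01289.

[DS] M. Duflo, V. Serganova, *On associated variety for Lie superalgebras*, arXiv:math/0507198.

[F] E. Friedlander, *Filtrations, 1-parameter subgroups, and rational injectivity*, arXiv:1408.2918.

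[Ga] F. Gavarini, *Global splittings and super Harish-Chandra pairs for affine supergroups*, arXiv:1308.0462.

[GHSS] M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, *The Duflo–Serganova functor, vingt ans après*, arXiv:2203.00529.

[Gr] J. A. Green, *Locally finite representations*, J. Algebra 41 (1976).

[HNS] W. Hardesty, D. Nakano, P. Sobaje, *On the existence of mock injective modules for algebraic groups*, arXiv:1604.03840.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[MS] A. Masuoka, T. Shibata, *On functor points of affine supergroups*, arXiv:1505.06558.

[S1] T. Shibata, *Borel–Weil theorem for algebraic supergroups*, arXiv:1811.11696.

[S2] T. Shibata, *Typical representations of admissible type I algebraic supergroups*, arXiv:2610.23055.

[SV] V. Serganova, D. Vaintrob, *Localization for CS manifolds and volume of homogeneous superspaces*, arXiv:2212.07503.

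[Z] A. N. Zubkov, *Notes on the Duflo–Serganova functor in positive characteristic*, arXiv:2503.16143.

[Z2] A. N. Zubkov, *Affine quotients of supergroups*, Transform. Groups 14 (2009).
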